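\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Signatures of Schur classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson and Stapledon proved Hodge--Riemann relations for a Schur class on the solutions of a certain weighted system of equations. We show that the weights can be chosen freely in a closed cone, and in particular can all be zero. We then bound the number of eigenvalues of the wrong sign of the whole intersection form in terms of Betti numbers and a Kazhdan--Lusztig polynomial. The bound is optimal for the Chern and Segre classes $c_p$ and $s_p$, with $p\ge2$, in all degrees $k\le p$. In degree two it is attained by smooth projective varieties whenever the distinct row lengths of the partition are at least three apart.
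\end{abstract}

\maketitle

\section{Introduction}

The numerical positivity of ample vector bundles was determined by Bloch and Gieseker \cite{BG} and Fulton and Lazarsfeld \cite{FL}: the universally positive characteristic numbers are the positive combinations of Schur numbers. Ross and Toma \cite{RT} found that Schur classes also obey the Hodge index theorem. They showed that the usual Hodge--Riemann relations can fail on $(2,2)$ classes, and asked what can be said about the intersection form of a Schur class on $(k,k)$ classes for $k\ge2$ \cite[Question 9.1]{RT}.

There are several partial answers. Lu and Zheng \cite{LuZ} proved the usual relations on $H^{p,q}$ when $H^{p-2,q-2}=0$. Larson and Stapledon \cite{LS} proved, in every degree and for abstract algebras, that the form is semidefinite on an explicit subspace. Building on his work with Zheng \cite{LiZ}, Li \cite{Li} treated Schubert classes. He lifted the form to a polarized module made from a Bott--Samelson resolution, and obtained a signature bound by restriction. Both \cite{LS} and \cite{Li} use auxiliary modules which model a resolution of a degeneracy locus and are polarized by ample classes of the resolution.

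We pass to a smaller module, which is polarized by classes from the base. This extends the theorem of Larson and Stapledon, and it leads to a signature bound which we show to be sharp in a range of cases.

\medskip

Let $A=A^0\oplus\dots\oplus A^n$ be a finite-dimensional commutative graded $\R$-algebra with $A^0=\R$, satisfying Poincar\'e duality for a map $\deg_A\colon A^n\to\R$. A class $h\in A^1$ \emph{polarizes} $A$ if, for each $k\le n/2$, the form $(-1)^k\deg_A(h^{n-2k}ab)$ is nondegenerate on $A^k$ (hard Lefschetz) and positive definite on the kernel of $h^{n-2k+1}$ (Hodge--Riemann). We assume that $A$ has the \emph{K\"ahler package}: it is polarized by every element of a nonempty open convex cone $\K_A\subseteq A^1$.

A \emph{bundle} $E$ of rank $r$ on $A$ is a list of classes $c_i\in A^i$, $1\le i\le r$. Its projective bundle ring is
\[
B=A[\zeta]/(\chi),\qquad \chi=\zeta^r-c_1\zeta^{r-1}+\dots+(-1)^rc_r,
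\]
with $\deg_B(\zeta^{r-1}a)=\deg_A(a)$. We call $E$ \emph{nef} if $h+t\zeta$ polarizes $B$ for all $h\in\K_A$ and $t>0$. This is the hypothesis of \cite[Theorem 1.1]{LS}. It holds for nef vector bundles on compact K\"ahler manifolds, and for the tautological classes of matroids considered in \cite{LS}.

Define Segre classes by $\sum s_i=(\sum(-1)^ic_i)^{-1}$, and put $s_\mu=\det(s_{\mu_i+j-i})$ for any vector $\mu$ of nonnegative integers. Thus $s_{(p)}=s_p$ and $s_{(1^p)}=c_p$. We write $e_i$ for the $i$th unit vector and $\ell(\lambda)$ for the number of nonzero parts of a partition $\lambda$. We always assume $\ell(\lambda)\le r$, since otherwise $s_\lambda=0$.

\begin{theorem}\label{thm:HR}
Let $E$ be nef, let $h\in\K_A$, and let $\lambda$ be a partition of $n-2k$ with $m=\ell(\lambda)$. Choose real numbers $\tau_1\ge\dots\ge\tau_m\ge0$ with $\tau_i=\tau_j$ whenever $\lambda_i=\lambda_j$. Suppose that $a\in A^k$ satisfies
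\begin{equation}\label{eq:prim}
a\Big(hs_\mu+\sum_{i=1}^m\tau_is_{\mu+e_i}\Big)=0\qquad\text{for all }\mu\in\lambda+\N^m.
\end{equation}
Then $(-1)^k\deg_A(a^2s_\lambda)\ge0$. Equality holds exactly when $as_\mu=0$ for all partitions $\mu\supseteq\lambda$.
\end{theorem}

Taking $\tau_i$ to be the number of distinct values among $\lambda_i,\dots,\lambda_m$ recovers \cite[Theorem 1.1]{LS}; see Lemma~\ref{lem:compare}. The main new case is $\tau=0$. There the hypothesis is simply
\[
has_\mu=0\qquad\text{for all partitions }\mu\supseteq\lambda.
\]
For the Chern class $c_p$ it reads $hac_p=hac_{p+1}=\dots=hac_r=0$.

\medskip

Our second result concerns all of $A^k$. For $|\lambda|=n-2k$, let $\ind_\lambda(E)$ be the number of negative eigenvalues of the form
\[
A^k\times A^k\to\R,\qquad (a,b)\mapsto(-1)^k\deg_A(abs_\lambda).
\]
Fix a large $N$. Let $\Omega_\lambda$ be the variety of complex $r\times N$ matrices whose first $r-i+\lambda_i$ columns have rank at most $r-i$, for $1\le i\le r$. Set
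\[
P_\lambda(q)=\sum_j\dim IH^{2j}(\Omega_\lambda)\,q^j,\qquad
\frac{qP_\lambda(q)}{1+q}=\sum_{j\ge1}\gamma_jq^j.
\]
The polynomial $P_\lambda$ is a Grassmannian Kazhdan--Lusztig polynomial. It depends only on $\lambda$ and $r$, and we recall a formula for it in Section~\ref{sec:sym}. Write $b_j=\dim A^j$, with $b_j=0$ for $j<0$.

\begin{theorem}\label{thm:index}
If $E$ is nef and $|\lambda|=n-2k$, then
\begin{equation}\label{eq:bound}
\ind_\lambda(E)\le\sum_{j\ge1}\gamma_jb_{k-j}.
\end{equation}
\end{theorem}

When $P_\lambda=1$, the right side is $b_{k-1}-b_{k-2}+\dotsb$, the value prescribed by the usual Hodge--Riemann relations. For $k=0$ and $k=1$ it is always $0$ and $1$, as in the theorems of Fulton--Lazarsfeld and Ross--Toma.

\begin{example}
For $c_p$ one has $P_\lambda=1+q+\dots+q^{r-p}$, so the bound is
\[
\sum_{l\ge1\text{ odd}}\big(b_{k-l}-b_{k-l-(r-p+1)}\big).
\]
The same count applied to the auxiliary ring of \cite{LS} has the Gaussian binomial coefficient $\binom rp_q$ in place of $P_\lambda$. For $c_{r-1}$ our bound is $b_{k-1}$. In \cite[Example 5.9]{LS}, which concerns $c_2$ of a rank three bundle on $(\PP^2)^3$, it gives the exact index $3$, while the subspace of \cite[Theorem 1.1]{LS} has codimension $4$.
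\end{example}

The intersection cohomology in \eqref{eq:bound} cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $r\ge2$.
\begin{enumerate}
\item Let $\lambda$ be $(p)$ or $(1^p)$, with $p\ge2$, and let $1\le k\le p$. Then equality holds in \eqref{eq:bound} for some algebra $A$ and some nef bundle of rank $r$ on it. One can arrange that $\zeta$ polarizes $B$, and that $A$ agrees with the polynomial ring $\R[c_1,\dots,c_r]$ in degrees less than $k$.
\item Let $k=2$, and suppose that any two distinct entries of $(\lambda_1,\dots,\lambda_r)$ differ by at least $3$. Then equality holds in \eqref{eq:bound} for a globally generated vector bundle of rank $r$ on a smooth complex projective variety, with $A$ its ring of real $(j,j)$ classes.
\end{enumerate}
\end{theorem}

Some restriction on $\lambda$ is necessary: Proposition~\ref{prop:unit} improves \eqref{eq:bound} in degree two for certain partitions with adjacent row lengths. We do not determine the optimal bound for every pair $(\lambda,k)$, and we do not claim that the algebras in part (1) come from varieties.

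\medskip

We outline the proofs. The methods of \cite{LS} give an $A$-algebra $D$ with the K\"ahler package whose degree map restricts to $a\mapsto\deg_A(as_\lambda)$. The class $h$ may lie on the boundary of the cone of $D$. Using an algebraic version of the Bloch--Gieseker covering trick, we show that all of $A$ preserves the perverse filtration of such a boundary class. The decomposition theorem of Amini, Huh, and Larson \cite{AHL} then gives a polarized summand of $D$ which contains the image of $A$. This proves Theorem~\ref{thm:HR}. Theorem~\ref{thm:index} follows by comparing this summand with the intersection cohomology of $\Omega_\lambda$; the use of intersection cohomology of such cones goes back to \cite{FL}. For Theorem~\ref{thm:sharp}(1), we begin with a direct sum in which $s_\lambda$ kills all summands but one, and we couple the summands by a small perturbation which preserves nefness.

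Section~\ref{sec:sym} collects what we need about symmetric polynomials, and Section~\ref{sec:proj} constructs $D$ and the coverings. Theorems~\ref{thm:HR} and~\ref{thm:index} are proved in Section~\ref{sec:pos}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:var} contains the refinement in degree two, and versions for modules and for all Hodge bidegrees.

\section{Symmetric polynomials}\label{sec:sym}

Let $R=\R[x_1,\dots,x_r]^{S_r}=\R[c_1,\dots,c_r]$, where $c_i$ is the $i$th elementary symmetric polynomial. A bundle on $A$ makes $A$ an $R$-algebra. Put $\delta=(r-1,\dots,1,0)$, and consider the $R$-linear map
\[
\partial\colon\R[x_1,\dots,x_r]\to R,\qquad
\partial f=\prod_{i<j}(x_i-x_j)^{-1}\sum_{\sigma\in S_r}\sgn(\sigma)\,\sigma f.
\]
Then $s_\mu=\partial(x^{\mu+\delta})$ for all $\mu\in\N^r$. Hence $s_\mu$ is zero if $\mu+\delta$ has a repeated entry, and otherwise it is $\pm s_\nu$, where $\nu+\delta$ is the decreasing rearrangement of $\mu+\delta$. If $\mu\in\lambda+\N^r$, then $\nu\supseteq\lambda$.

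A \emph{block} of $\lambda$ is a maximal interval of $\{1,\dots,r\}$ on which $\lambda_i$ is constant. Let $R_\lambda$ be the ring of polynomials which are symmetric in the variables of each block, and define
\[
\partial_\lambda\colon R_\lambda\to R,\qquad\partial_\lambda(f)=\partial(x^{\lambda+\delta}f).
\]
The products of one Schur polynomial from each block form a basis of $R_\lambda$. If $f$ is such a product and $\nu\in\N^r$ is the concatenation of the corresponding partitions, then antisymmetrizing within each block gives
\begin{equation}\label{eq:block}
\partial_\lambda(f)=s_{\lambda+\nu}.
\end{equation}
In particular, the image of $\partial_\lambda$ is the ideal $I_\lambda$ spanned by the $s_\mu$ for partitions $\mu\supseteq\lambda$. With $m=\ell(\lambda)$, the ring $R_\lambda$ is generated over $R$ by its elements which involve only $x_1,\dots,x_m$.

\begin{lemma}\label{lem:compare}
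The hypotheses on $a$ in \cite[Theorem 1.1]{LS} imply \eqref{eq:prim}, where $\tau_i$ is the number of distinct values among $\lambda_i,\dots,\lambda_m$.
\end{lemma}

\begin{proof}
Call a partition $\nu\supseteq\lambda$ with $m$ parts \emph{outer} if $\nu_{p+1}>\lambda_p$ for some $p<m$ which ends a block. The hypotheses in question say that $as_\nu=0$ for outer $\nu$, and that \eqref{eq:prim}, with its outer terms deleted, holds for the partitions $\mu$ which are not outer. So \eqref{eq:prim} holds whenever $\mu$ is a partition.

Let $\mu\in\lambda+\N^m$. Suppose that $\mu_l-l\ge\mu_i-i$ for some $i<l\le m$ in different blocks, and let $p$ end the block of $i$. At least $p+1$ of the numbers $\mu_j-j$ are then at least $\lambda_p-p$. Hence each Schur class in \eqref{eq:prim} is zero or $\pm s_\nu$ with $\nu$ outer. If there are no such $i$ and $l$, then $\mu+\delta$ is sorted by a permutation which preserves the blocks. The expression in \eqref{eq:prim} is alternating under these permutations, so it vanishes or agrees up to sign with the expression for a partition.
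\end{proof}

The cone $\Omega_\lambda$ is an open subset of a Grassmannian Schubert variety, and $P_\lambda$ is the Kazhdan--Lusztig polynomial at its vertex. The rule of Lascoux and Sch\"utzenberger \cite{LaS,Zel} takes the following form. Let $j(i)$ be the least $j$ with $i<j\le r$ and $\lambda_j+j\le\lambda_i+i$. Then $P_\lambda=\sum q^{f_1+\dots+f_r}$, summed over the integers $0\le f_i\le r-i$ such that $f_i=0$ if $j(i)$ does not exist, and $f_i\le f_l$ if $i<l<j(i)$. We use only two consequences.
\begin{itemize}
\item If $\lambda$ is a nonempty row or column, then $P_\lambda=1+q+\dots+q^{r-\ell(\lambda)}$.
\item If $\lambda$ has $g+1$ blocks, then $P_\lambda=1+gq+\dotsb$. So for $k=2$ the right side of \eqref{eq:bound} is $b_1-1+g$.
\end{itemize}

\begin{proposition}\label{prop:IH}
There is a decomposition $R_\lambda=J\oplus J'$ of graded $R$-modules such that $1\in J$, $\partial_\lambda(JJ')=0$, and $J\otimes_R\R$ has Hilbert series $P_\lambda$.
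\end{proposition}

\begin{proof}
Let $V$ be the space of $r\times N$ matrices, with its action of $G=GL_r$. Let $Z$ parametrize a matrix together with a flag of subspaces $W_i\subseteq\C^r$, indexed by the ends of the blocks, where $W_i$ has codimension $i$ and contains the first $r-i+\lambda_i$ columns. The projection $\varphi\colon Z\to V$ is a resolution of $\Omega_\lambda$, of the type introduced in \cite{KL}.

The variety $Z$ is a subbundle of the trivial bundle with fiber $V$ over a partial flag variety, so $H^*_G(Z)=R_\lambda$ and $H^*(Z)=R_\lambda\otimes_R\R$, with degrees halved. The quotient bundle has Euler class $\prod_jx_j^{\lambda_j+r-i(j)}$, where $i(j)$ ends the block of $j$. Pushforward from the partial flag variety is $f\mapsto\partial(f\prod_jx_j^{i(j)-j})$. Therefore $\varphi_*\colon H^*_G(Z)\to H^*_G(V)=R$ is $\partial_\lambda$.

By the equivariant decomposition theorem \cite{BBD,BL}, the self-dual complex $\mathcal G=R\varphi_*\R_Z[\dim Z]$ has a summand $\iota\colon IC(\Omega_\lambda)\to\mathcal G$. The endomorphism $\iota^\vee\iota$ is nonzero where $\varphi$ is an isomorphism, so it is invertible. Thus $\mathcal G$ is the sum of $IC(\Omega_\lambda)$ and a complement which is orthogonal to it under the duality pairing. On equivariant cohomology this pairing is $(f,f')\mapsto\varphi_*(ff')$. Let $J$ and $J'$ be the equivariant cohomology of the two summands. Then $J\otimes_R\R=IH^*(\Omega_\lambda)$, and $1\in J$ because $IH^0\ne0$ and $R_\lambda^0=\R$.
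\end{proof}

\section{Projective bundle rings and coverings}\label{sec:proj}

The definition of a polarizing class applies equally to a graded module $M=M^0\oplus\dots\oplus M^d$ with a nondegenerate invariant symmetric form $\Phi$ of degree $d$. Given operators $c_i$, we put $\widetilde M=M[\zeta]/\chi M[\zeta]$, with the form
\[
\widetilde\Phi(\zeta^ix,\zeta^jy)=\Phi(x,s_{i+j-r+1}y).
\]
We write $\pi_*$ for the pushforward, which sends $\zeta^{r-1+i}$ to $s_i$.

Suppose that $h$ polarizes $M$ and $2j\le d$. By the Lefschetz decomposition, the number of negative eigenvalues of $(-1)^j\Phi(x,h^{d-2j}y)$ on $M^j$ is
\begin{equation}\label{eq:count}
\sum_{l\ge1\text{ odd}}\dim(M/hM)^{j-l}=[q^j]\,\frac q{1+q}\sum_i\dim M^i\,q^i.
\end{equation}
Being polarizing is an open condition. A limit of polarizing classes is polarizing as soon as it satisfies hard Lefschetz. We will use the following known results, in which the zero ring is allowed.

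\begin{proposition}\label{prop:known}
Let $A$ have the K\"ahler package with respect to $\K_A$.
\begin{enumerate}
\item Each connected component of the set of polarizing classes is an open convex cone \cite[Proposition 1.2.2]{KK}.
\item If $f$ is a product of elements of $\overline\K_A$, then $A/\ann(f)$, with degree map $a\mapsto\deg_A(fa)$, has the K\"ahler package for the image of $\K_A$ \cite{CKS,KK}; see \cite[Proposition 3.11]{LS}.
\item The tensor product over $A$ of the projective bundle rings of several nef bundles has the K\"ahler package for $\K_A+\sum_i\R_{>0}\zeta_i$ \cite[Theorem 1.5 and Remark 3.10]{LS}.
\item If $\chi=\prod_i(\zeta-y_i)$ with $y_i\in\overline\K_A$, then the bundle is nef \cite[Proposition 3.12]{LS}.
\end{enumerate}
\end{proposition}

The next lemma uses the rescaling argument of \cite[Lemma 3.9]{LS}.

\begin{lemma}\label{lem:ray}
\leavevmode
\begin{enumerate}
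\item If $h$ polarizes $M$, then $h+t\zeta$ polarizes $\widetilde M$ for all small $t>0$. The threshold is locally uniform when $\Phi$, $h$, and the $c_i$ vary continuously.
\item Suppose that $h_0$ polarizes $A$, and that $h_0+t\zeta$ polarizes $B$ for all $t>0$. Then $E$ is nef with respect to the whole component $\K$ of polarizing classes which contains $h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $t\zeta$ amounts to replacing $c_i$ by $t^ic_i$. At $t=0$ we get $M\otimes\R[\zeta]/(\zeta^r)$, which is polarized by $h+\zeta$. This gives (1) by openness.

Let $\mathcal U\subseteq B^1$ be the component of polarizing classes containing $h_0+\R_{>0}\zeta$. It is an open convex cone with $\zeta$ in its closure. For $h\in\K$, part (1) applied along the segment from $h_0$ to $h$ gives $h+\eps\zeta\in\mathcal U$ for all small $\eps>0$. Adding multiples of $\zeta$ proves (2).
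\end{proof}

\subsection{The ring of a partition}

Let $|\lambda|\le n$ and $d=n-|\lambda|$. Give $A\otimes_RR_\lambda$ the degree map $a\otimes f\mapsto\deg_A(a\,\partial_\lambda f)$, and let $D=D_\lambda(A)$ be its quotient by the radical of the resulting pairing. Then $D$ satisfies Poincar\'e duality in degree $d$. For $a\in A$, we have
\begin{equation}\label{eq:D}
\deg_D(a)=\deg_A(as_\lambda),\qquad a=0\text{ in }D\iff aI_\lambda=0\text{ in }A.
\end{equation}
Let $\K_D$ be the image of $\K_A+\sum_i\R_{>0}(x_1+\dots+x_i)$, where $i\le\ell(\lambda)$ runs over the ends of the blocks. The following statement repackages the induction in \cite[Section 4.1]{LS}.

\begin{proposition}\label{prop:D}
If $E$ is nef, then $D$ has the K\"ahler package with respect to $\K_D$.
\end{proposition}

\begin{proof}
We use induction on the number of distinct nonzero parts, over all $A$ and $E$. If $\lambda$ is empty then $D=A$. Otherwise put $m=\ell(\lambda)$ and $p=\lambda_m$. Let $C$ be the quotient of the $m$-fold tensor power of $B$ over $A$ by the annihilator of $(\zeta_1\dotsb\zeta_m)^{r-m+p}$. By Proposition~\ref{prop:known}, both $C$ and $C[y]/(\prod_i(y-\zeta_i))$ have the K\"ahler package.

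The group $S_m$ acts on these two rings. Their antisymmetric parts are orthogonal summands, and so are polarized by the invariant elements of the cones. The antisymmetric part of $C$ is generated over $A[\zeta_1,\dots,\zeta_m]^{S_m}$ by $\Delta=\prod_{i<j}(\zeta_i-\zeta_j)$. Let $A_1$ be the quotient of this ring by the annihilator of $\Delta\in C$, with degree map $f\mapsto(-1)^{\binom m2}\deg_C(\Delta^2f)/m!$. It follows that $A_1$ has the K\"ahler package for $\K_A+\R_{>0}(\zeta_1+\dots+\zeta_m)$, and that the elementary symmetric polynomials in the $\zeta_i$ form a nef bundle of rank $m$ on $A_1$. The pushforward formula \cite[Proposition 1.6]{LS} says that
\[
\deg_{A_1}\big(a\,s_\nu(\zeta_1,\dots,\zeta_m)\big)=\deg_A(a\,s_{\nu+(p^m)}).
\]
By sorting, this holds for all $\nu\in\N^m$.

Put $\bar\lambda=\lambda-(p^m)$. Both $D_\lambda(A)$ and $D_{\bar\lambda}(A_1)$ are Poincar\'e duality quotients of the ring of block-symmetric polynomials in $m$ variables over $A$. Their degree maps agree by \eqref{eq:block} and the last formula. So they are equal, with the same cone, and the induction hypothesis applies.
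\end{proof}

\subsection{Coverings}

We next show that any class becomes a power of a degree one class on a larger algebra, in analogy with the coverings of \cite{BG}. It is essential that $h$ stays in the interior of the cone.

\begin{proposition}\label{prop:cover}
Let $E$ be nef, $h\in\K_A$, and $a\in A^{e+1}$ with $e\ge1$. There is an $A$-algebra $A'$ of top degree $n$, with the K\"ahler package for a cone containing $h$, such that $\deg_{A'}$ restricts to $\deg_A$, the bundle $E$ is nef on $A'$, and $a$ is the $(e+1)$st power of a class of degree one.
\end{proposition}

\begin{proof}
Consider the projective bundle ring $G_\eps=A[\eta]/(\eta^{e+1}-\eps^{e+1}a)$, and put $\xi=\eta+h$. For small $\eps>0$, Lemma~\ref{lem:ray}(1) shows that $h+s\eta$ polarizes $G_\eps$ for $0<s\le1$. By Lemma~\ref{lem:ray}(2), $G_\eps$ with the generator $\xi$ is then the projective bundle ring of a nef bundle. Set $A'=G_\eps/\ann(\xi^e)$. We have $a=(\eta/\eps)^{e+1}$, and the degree maps are compatible because $\xi^e$ pushes forward to $1$.

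By Proposition~\ref{prop:known}(2) and (3), for all $s,t>0$ the class $h+s\xi$ polarizes $A'$, and $h+s\xi+t\zeta$ polarizes $A'[\zeta]/(\chi)$. In view of Lemma~\ref{lem:ray}(2), it remains to show that $h$ satisfies hard Lefschetz on $A'$. It suffices to show that the form defined by $\xi^eh^{n-2j}$ on $G_\eps^j$ is nondegenerate for $2j\le n$, and by openness we may take $\eps=0$.

Split $A$ into an orthogonal sum of cyclic $\R[h]$-modules. We are reduced to the form defined by $(\eta+h)^eh^{n'-2j'}$ on the degree $j'$ part of $\R[h,\eta]/(h^{n'+1},\eta^{e+1})$, where $0\le2j'\le n'$. With $l=\min(j',e)$, its matrix in the monomial basis is $\big(\binom e{u+v}\big)_{0\le u,v\le l}$. Reverse the columns and apply the dual Jacobi--Trudi identity. Up to sign, the determinant is the Schur polynomial of the rectangle $((l+1)^l)$ evaluated at $e$ ones. This is positive because $l\le e$.
\end{proof}

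\section{Positivity of Schur classes}\label{sec:pos}

For a graded $\R[\omega]$-module $M$, the \emph{perverse filtration} of $\omega$ is given by
\[
\mathcal P_j\cap M^i=\sum_{c=0}^i\omega^{i-c}M^c\cap\ker(\omega^{j-c+1-i}),
\]
where nonpositive powers have zero kernel. It is compatible with direct sums of graded $\R[\omega]$-modules. We need the following part of the decomposition theorem of Amini, Huh, and Larson.

\begin{proposition}[{\cite[Theorems 1.4 and 1.12]{AHL}}]\label{prop:AHL}
Let $D$ have the K\"ahler package for $\K_D$. Let $V\subseteq D^1$ be a subspace, and let $\omega$ lie in the interior of $V\cap\overline\K_D$ in $V$.
\begin{enumerate}
\item Multiplication by elements of $V$ preserves the perverse filtration of $\omega$.
\item Let $C\subseteq D$ be a graded subalgebra with $C^1=V$ which preserves this filtration. Let $L$ be an indecomposable summand of the graded $C$-module $D$, graded so that its lowest and highest degrees are $0$ and $e$. Then $L$ has a nonzero $C$-invariant symmetric form of degree $e$, unique up to a scalar. For a suitable sign of this form, $\omega$ polarizes $L$.
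\end{enumerate}
\end{proposition}

From now on $E$ is nef, $h\in\K_A$, $D=D_\lambda(A)$, and $d=n-|\lambda|$. For weights as in Theorem~\ref{thm:HR}, put
\[
\omega=h+\tau_1x_1+\dots+\tau_mx_m\in\overline\K_D.
\]
Let $C\subseteq D$ be the subalgebra generated by $\omega$ and the image of $A$. The class $\omega$ stays in $\overline\K_D$ when $h$ moves in $\K_A$ and $\tau$ is rescaled, so it lies in the interior of $C^1\cap\overline\K_D$ in $C^1$.

\begin{lemma}\label{lem:perverse}
The algebra $C$ preserves the perverse filtration of $\omega$ on $D$.
\end{lemma}

\begin{proof}
For $C^1$ this is Proposition~\ref{prop:AHL}(1). Let $a\in A$ be homogeneous of degree at least two. Take $A'$ from Proposition~\ref{prop:cover}, and put $D'=D_\lambda(A')$. By Propositions~\ref{prop:D} and~\ref{prop:AHL}(1), the degree one part of $A'$ preserves the perverse filtration of $\omega$ on $D'$. Hence so does $a$.

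The adjoint of $A\to A'$ is an $A$-linear map $A'\to A$, and it is a retraction because the degree maps are compatible. After tensoring with $R_\lambda$ these two maps are still adjoint, so they preserve radicals. They therefore exhibit $D$ as a direct summand of $D'$, compatibly with $a$ and $\omega$. Thus $\mathcal P_jD=D\cap\mathcal P_jD'$ is stable under $a$.
\end{proof}

\begin{lemma}\label{lem:big}
If $D\ne0$, then $\deg_D(\omega^d)>0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(2), products of elements of the closed cone have nonnegative degree. Applying this in $D_\mu(A)$, we see that $s_\mu$ has nonnegative degree against every product of elements of $\K_A$. Choose $T>0$ with $Th-c_1\in\K_A$. By Pieri's rule, if $\nu$ is obtained from $\mu$ by adding a box and $|\nu|\le n$, then
\[
T\deg_A(h^{n-|\mu|}s_\mu)\ge\deg_A(h^{n-|\nu|}c_1s_\mu)\ge\deg_A(h^{n-|\nu|}s_\nu)\ge0.
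\]
Choose $z\in R_\lambda^1$ with $h+z\in\K_D$. The positive number $\deg_D((h+z)^d)$ is a linear combination of the numbers $\deg_A(h^{n-|\mu|}s_\mu)$ with $\mu\supseteq\lambda$. So one of these is positive, and removing boxes gives $\deg_D(h^d)=\deg_A(h^ds_\lambda)>0$. Finally, $\omega-h\in\overline\K_D$ gives $\deg_D(\omega^d)\ge\deg_D(h^d)$.
\end{proof}

\begin{proposition}\label{prop:L}
Suppose that $D\ne0$. In any decomposition of $D$ into indecomposable graded $C$-modules, let $L$ be the summand containing $D^0=\R$. Then $L$ contains the image of $A$, and $\omega$ polarizes $L$ with respect to the form $\deg_D(xy)$.
\end{proposition}

\begin{proof}
We have $C=C\cdot1\subseteq L$. By Lemma~\ref{lem:big}, the top degree of $L$ is $d$, and $\deg_D(xy)$ is a nonzero $C$-invariant form of degree $d$ on $L$. By Lemma~\ref{lem:perverse}, it is a multiple of the polarized form of Proposition~\ref{prop:AHL}(2). The multiple is positive since $\deg_D(\omega^d)>0$.
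\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
If $D=0$, the theorem follows from \eqref{eq:D}. Assume $D\ne0$. Equation \eqref{eq:prim} says that
\[
ah\,\partial(x^{\lambda+\delta}f)+a\,\partial\Big(x^{\lambda+\delta}f\sum_i\tau_ix_i\Big)=0
\]
for every monomial $f$ in $x_1,\dots,x_m$. By $R$-linearity this holds for every $f\in R_\lambda$, so $\omega a=0$ in $D$. As $d=2k$, the image of $a$ is a primitive class in the middle degree of $L$. Hence $(-1)^k\deg_D(a^2)\ge0$, with equality exactly when $a=0$ in $D$. Now apply \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Take $\tau=0$, so that $C$ is the image of $A$. The decomposition in Proposition~\ref{prop:IH} is orthogonal, so it descends to a decomposition of the $A$-module $D$. Refine it to a decomposition into indecomposables. Let $L$ be as in Proposition~\ref{prop:L}, or $L=0$ if $D=0$. Since $1\in J$, the module $L$ is a quotient of $A\otimes_RJ$. For $j\le k$ we therefore have
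\[
\dim(L/hL)^j\le[q^j]\,P_\lambda(q)\sum_i\dim(A/hA)^iq^i=[q^j]\,(1-q)P_\lambda(q)\sum_ib_iq^i.
\]
By \eqref{eq:D}, a negative definite subspace of $A^k$ maps isometrically, and hence injectively, to $L^k$. So \eqref{eq:count} gives
\[
\ind_\lambda(E)\le\sum_{l\ge1\text{ odd}}\dim(L/hL)^{k-l}\le[q^k]\,\frac{qP_\lambda(q)}{1+q}\sum_ib_iq^i.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Forms on free modules}

In this subsection and the next, $h=c_1$. Let $\F$ be a nonnegatively graded free $R$-module with finite-dimensional graded pieces, and let $\Phi$ be an $R$-invariant symmetric form of degree $n$ on $\F$. Let $M_\Phi$ be the quotient of $\F$ by the radical. We call $\Phi$ \emph{full} if $h$ polarizes $M_\Phi$ and $M_\Phi^j=\F^j$ for $2j\le n$. We call $\Phi$ \emph{ample} if, in addition, $\zeta+th$ polarizes $\widetilde M_\Phi$ for all $t\ge0$. A linear functional $F$ on $R^n$ is regarded as the form $F(ff')$ on $R$.

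\begin{lemma}\label{lem:open}
Let $\Phi_0$ be full, let $t_0\ge0$, and suppose that $\zeta+th$ polarizes $\widetilde M_{\Phi_0}$ for all $t\ge t_0$. Then every nearby form has the same two properties. In particular, ampleness is open. Moreover, $R$ has an ample functional in every degree.
\end{lemma}

\begin{proof}
Fullness says that the forms $\Phi(x,h^{n-2j}y)$ on the spaces $\F^j$, $2j\le n$, are nondegenerate with prescribed signatures, which is an open condition. Fixed bases of $\F^j$ and $h^{n-2j}\F^j$ give bases of $M_\Phi$ for all full $\Phi$. In these bases the form and the operators $c_i$ are continuous in $\Phi$. Now use Lemma~\ref{lem:ray}(1) for large $t$, and compactness for the remaining $t\ge t_0$.

For the last claim, let $Q$ be the rank $r$ quotient bundle on a large Grassmannian. The bundle $Q\otimes\det Q$ is ample, and its Chern classes generate the cohomology ring with no relations in low degrees. Integration against a suitable power of its first Chern class is an ample functional by Proposition~\ref{prop:known}(2).
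\end{proof}

\subsection{Chern and Segre classes}

Let $\lambda,p,k,r$ be as in Theorem~\ref{thm:sharp}(1). Put
\[
n=p+2k,\quad N=p+r-1,\quad u=\ell(\lambda)-1,\quad\alpha=N-2u,\quad
\theta=\sum_{i=0}^u(-1)^ic_i\zeta^{u-i}.
\]
For a row, $\theta=1$ and $\alpha=N$. For a column, $u=p-1$ and $\alpha=r-p+1$. We first find a functional which kills $s_\lambda$ and fails to be ample in just one direction.

\begin{lemma}\label{lem:H}
There is a full functional $H$ of degree $p$ on $R$ with $H(s_\lambda)=0$ and the following properties.
\begin{enumerate}
\item The class $\zeta+th$ polarizes $\widetilde M_H$ for all $t>0$.
\item For $2j\le N$, the kernel of $\zeta^{N-2j}$ on $\widetilde M_H^j$ is zero if $j\ne u$, and is spanned by $\theta$ if $j=u$.
\item We have $(-1)^uH(h\,\pi_*(\zeta^{\alpha-1}\theta^2))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is a column. Take the ample functional of degree $p$ constructed in Lemma~\ref{lem:open} for rank $p-1$, and add a trivial summand of rank $\alpha$ to the vector bundle. The resulting functional $H$ is full and kills $c_p$. Property (1) holds by descent, since the vector bundle is nef. In $M_H[\zeta]$ we have $\chi=\zeta^\alpha\theta$. So the number in (3) is $H(hc_{p-1})$, which is positive by \cite{FL}.

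For (2), suppose that $\zeta^{N-2j}y=\zeta^\alpha\theta y'$ in $M_H[\zeta]$, where $y$ has degree $j$. Then $y'$ has degree $u-j$. If $j>u$ we get $y=0$, and if $j=u$ we get $y\in\R\theta$. If $j<u$, then $\zeta^{2u-2j}y$ vanishes in $M_H[\zeta]/(\theta)$. This ring has top degree $2u$ and is polarized by $\zeta$. Hence $\theta$ divides $y$, and so $y=0$.

Now let $\lambda$ be a row. Let $X$ be the Grassmannian of rank $r$ quotients of $\C^N$, with the $c_i$ those of the quotient bundle. Put $e=\dim X-p=r(p-1)-p\ge0$ and $H(f)=\int_Xh^ef$. We have $H^*(X)=R/(s_p,\dots,s_N)$. So $H$ is full, kills $s_p$, and satisfies (1). The number in (3) is $H(hs_{p-1})$, the degree of a nonempty Schubert variety.

To prove (2), put $\chi'=\zeta^{p-1}+s_1\zeta^{p-2}+\dots+s_{p-1}$, so that $\chi\chi'=\zeta^N$ in $H^*(X)[\zeta]$. The quotients of this ring by $\chi$ and by $\chi'$ are the cohomology rings of the two tautological projective bundles over $X$. Let $Z$ be either one, with fibers $\PP^{\rho-1}$, where $\rho=r$ or $p-1$. It is a Grassmann bundle over $\PP^{N-1}$, with hyperplane class $\pm\zeta$. We claim:
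\begin{itemize}
\item[$(*)$] If $\rho-1\le c\le N$, $c+e+2i=\dim Z$, and $y\in H^{2i}(Z)$ satisfies $h^e\zeta^cy=0$, then $\zeta^{N-c}$ divides $y$.
\end{itemize}
For $c<N$, let $Z_c\subseteq Z$ be the preimage of a linear subspace of codimension $c$. It is smooth, and its cohomology is $H^*(Z)/(\zeta^{N-c})=H^*(Z)/\ann(\zeta^c)$. The map $Z_c\to X$ has fiber $\PP^{l-1}$ over a locus of codimension $l(l+c-\rho)$ in $X$. It is semismall, because $(l-1)(l-1+c-\rho)\ge0$ for $l\ge1$. The pullback of an ample class under a semismall map satisfies hard Lefschetz \cite[Theorem 2.3.1]{dCM}, which proves $(*)$.

Since $\zeta^N=0$ in $\widetilde M_H$, property (2) holds for $j=0$. For $0<2j\le p$ it follows from $(*)$ with $\rho=r$ and $c=N-2j$. For $2j>p$, suppose that $\zeta^{N-2j}y=\chi y'$ in $M_H[\zeta]$, where $y'$ has degree $p-1-j$. Multiplying by $\chi'$ gives $\chi'y=\zeta^{2j}y'$. By $(*)$ with $\rho=p-1$ and $c=2j$, a lift of $y'$ is divisible by $\zeta^{N-2j}$ modulo $\chi'$. Its degree is less than that of $\chi'$, so it is divisible by $\zeta^{N-2j}$ in the polynomial ring. Thus $\chi$ divides $y$.
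\end{proof}

Fix an ample functional $F$ of degree $n$ on $R$. Put $b_j=\dim M_F^j$, which equals $\dim R^j$ for $j\le k$, and let $\nu=\sum_j\gamma_jb_{k-j}$. On $\widetilde M_F^{k+u}$ we have the nondegenerate form
\[
\beta(y,y')=(-1)^{k+u}F(\pi_*(\zeta^\alpha yy')).
\]
Define an $R$-linear map $\psi\colon R[\zeta]/(\chi)\to R$ by $\psi(y)=\pi_*(\zeta^\alpha\theta y)$.

\begin{lemma}\label{lem:G}
We have $\psi(\theta)=(-1)^us_\lambda$. There are $v_1,\dots,v_\nu\in\widetilde M_F^{k+u}$ and functionals $G_1,\dots,G_\nu$ on $R^{p+k}$ such that
\[
\beta(v_i,v_j)=-\delta_{ij},\qquad(-1)^{k+u}G_i(\psi(y))=\beta(v_i,y)
\]
for all $y\in R[\zeta]/(\chi)$ of degree $k+u$.
\end{lemma}

\begin{proof}
For a row, $\psi(\zeta^i)=s_{p+i}$. For a column, $\zeta^\alpha\theta=\sum_{j\ge p}(-1)^{j-1}c_j\zeta^{r-j}$. So in that case $\psi(\zeta^i)=0$ for $i<u$, and $\psi(\zeta^{u+i})\equiv(-1)^{u+i}c_{p+i}$ modulo $(c_p,\dots,c_{p+i-1})$. This gives the first claim. In both cases $\psi(\zeta^u),\dots,\psi(\zeta^{r-1})$ is a regular sequence with degrees $p,p+1,\dotsc$. It has no syzygies in degrees up to $2p$, and $p+k\le2p$. Hence the kernel of $\psi$ in degree $k+u$ is $\bigoplus_{i<u}\zeta^iR^{k+u-i}$. Let $U$ be its image in $\widetilde M_F^{k+u}$. It is enough to show that $\beta$ has $\nu$ negative eigenvalues on $U^\perp$.

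Write $b(q)=\sum b_jq^j$. Since $\zeta$ polarizes $\widetilde M_F$, formula \eqref{eq:count} shows that the number of negative eigenvalues of $\beta$ is
\[
[q^{k+u}]\,\frac q{1+q}\,b(q)(1+q+\dots+q^{r-1}).
\]
For a row, $U=0$ and this number is $\nu$. For a column, the restriction of $\beta$ to $U$ is
\[
\beta(\zeta^if,\zeta^jf')=(-1)^{k+u}F(ff's_{i+j-u+1}),\qquad i,j<u.
\]
Only $c_1,\dots,c_{u-1}$ occur in these Segre classes. So this is the signed middle degree pairing of the projective bundle ring $M_F[\zeta]/(\theta)$, which has a polarizing class by Lemma~\ref{lem:ray}(1). It is therefore nondegenerate, with $[q^{k+u}]\frac q{1+q}b(q)(1+\dots+q^{u-1})$ negative eigenvalues. Since $q^u+\dots+q^{r-1}=q^uP_\lambda$, the difference of the two counts is $\nu$.
\end{proof}

Let $\F=R\oplus Rw_1\oplus\dots\oplus Rw_\nu$, with each $w_i$ of degree $k$. Choose a functional $H'$ on $R^p$ with $H'(s_\lambda)=1$, and define a form of degree $n$ on $\F$ by
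\begin{gather*}
\Phi_\eps(f,f')=F(ff'),\qquad\Phi_\eps(f,f'w_i)=\eps\,G_i(ff'),\\
\Phi_\eps(fw_i,f'w_j)=(-1)^k\delta_{ij}\big(H-\tfrac12\eps^2H'\big)(ff').
\end{gather*}
By construction,
\begin{equation}\label{eq:neg}
(-1)^k\Phi_\eps(w_i,s_\lambda w_j)=-\tfrac12\eps^2\delta_{ij}.
\end{equation}

\begin{proposition}\label{prop:ample}
The form $\Phi_\eps$ is ample for all sufficiently small $\eps>0$.
\end{proposition}

\begin{proof}
The form $\Phi_0$ is an orthogonal sum of $F$ and shifted copies of $H$. So it is full, and $\zeta+th$ polarizes $\widetilde M_{\Phi_0}$ for $t>0$. We show that $\zeta+th$ satisfies hard Lefschetz on $\widetilde M_{\Phi_\eps}$ whenever $(t,\eps)\ne(0,0)$ is small and $t\ge0$. Lemma~\ref{lem:open}, applied with a small $t_0>0$, and continuity in $t$ then give the result.

In degrees $j\le(n+r-1)/2$ other than $k+u$, the Lefschetz form is nondegenerate at $(0,0)$ by Lemma~\ref{lem:H}(2), and hence nearby. In degree $k+u$, consider the form
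\[
(-1)^{k+u}\widetilde\Phi_\eps\big(y,(\zeta+th)^\alpha y'\big).
\]
At $(0,0)$ its kernel has basis $\theta w_1,\dots,\theta w_\nu$. Extend this to a basis adapted to the orthogonal sum, and lift it to $\F[\zeta]/\chi\F[\zeta]$, respecting the summands. It remains a basis for small $\eps$. The block of the Gram matrix complementary to the $\theta w_i$ is invertible near $(0,0)$. Let $\Sigma(t,\eps)$ be its Schur complement, a symmetric $\nu\times\nu$ matrix. It is analytic and vanishes at $(0,0)$. The substitution $w_i\mapsto-w_i$ shows that it is even in $\eps$.

The coefficient of $t$ in $\Sigma$ is $\sigma I$, where $\sigma=\alpha(-1)^uH(h\,\pi_*(\zeta^{\alpha-1}\theta^2))$ is positive by Lemma~\ref{lem:H}(3). The coefficient of $\eps^2$ has two contributions. The block of the $\theta w_i$ contributes $-\frac12(-1)^uH'(\psi(\theta))I=-\frac12I$. At $t=0$, the only other entries in the row of $\theta w_i$ which are not $O(\eps^2)$ are its pairings $\eps\beta(v_i,y)$ with the basis vectors $y$ of $\widetilde M_F^{k+u}$. They contribute $-(\beta(v_i,v_j))_{i,j}=I$. Therefore
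\[
\Sigma(t,\eps)=\big(\sigma t+\tfrac12\eps^2\big)I+O(t^2+\eps^4),
\]
which is positive definite in the required range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Fix $\eps>0$ such that $\Phi_\eps$ is ample. It remains to enlarge the module to an algebra. Let $W$ be the span of the $w_i$, and let $S=R\otimes\Sym W$. Let $\mathbb E\colon\Sym W\to\R$ be expectation for independent standard Gaussians $w_i$, so that $\mathbb E(yy')$ is positive definite on each $\Sym^lW$. For $2\le l\le n/2k$, choose an ample functional $F_l$ of degree $n-2kl$ on $R$.

For $T>0$, define a functional $\deg_T$ on $S^n$ as follows. On $R\otimes\Sym^{\le2}W$ it is determined by requiring $\deg_T(yy')=\Phi_\eps(y,y')$ for $y,y'\in\F$. It is zero on $R\otimes\Sym^jW$ for odd $j\ge3$. For $l\ge2$, put
\[
\deg_T(fy)=(-1)^{kl}\,T^{2l(l-1)}F_l(f)\,\mathbb E(y),\qquad f\in R^{n-2kl},\ y\in\Sym^{2l}W.
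\]
Rescale each summand $R\otimes\Sym^lW$ by $T^{-l(l-1)}$. This is an automorphism of the $R$-module $S$ which fixes $\F$. In the rescaled form, the block indexed by $(l,l')$ with $l+l'$ even is a constant block times $T^{-(l-l')^2/2}$. As $T\to\infty$, the form therefore tends to the orthogonal sum of $\Phi_\eps$, copies of the $(-1)^{kl}F_l$ shifted by $kl$, and the zero form on a module generated in degrees greater than $n/2$. This limit is ample. By Lemma~\ref{lem:open}, so is $\deg_T(yy')$ for large $T$.

Let $A$ be the quotient of $S$ by the radical. By Lemma~\ref{lem:ray}(2), the $c_i$ form a nef bundle for the component of polarizing classes containing $h$, and $\zeta$ polarizes $B$. We have $A^j=R^j$ for $j<k$, so the right side of \eqref{eq:bound} is $\nu$. By \eqref{eq:neg}, $\ind_\lambda(E)\ge\nu$.
\end{proof}

\subsection{Degree two}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
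Let $p_1>\dots>p_{g+1}$ be the distinct entries of $(\lambda_1,\dots,\lambda_r)$. If $g=0$, we may take $\mathcal O(1)^{\oplus r}$ on projective space, so assume $g\ge1$. Let $m_j$ be the number of entries which are at least $p_j$, with $m_0=0$. Put
\[
(\rho_j,w_j)=(m_j+1,\,p_j-p_{j+1})\quad(j\le g),\qquad(\rho_{g+1},w_{g+1})=(r,\,p_{g+1}+1).
\]
Let $X_0$ be a point, with $E_0=0$ and $\rho_0=0$. Let $X_j\to X_{j-1}$ be the Grassmann bundle of rank $\rho_j$ quotients $E_j$ of $E_{j-1}\oplus\mathcal O^{\rho_j+w_j-\rho_{j-1}}$. Each $E_j$ is globally generated. Pushforward to $X_{j-1}$ sends $s_\mu(E_j)$ to $s_{\mu-(w_j^{\rho_j})}(E_{j-1})$ if $\mu$ contains the rectangle $(w_j^{\rho_j})$, and to zero otherwise \cite{JLP}.

Place these rectangles side by side, in the order $j=g+1,\dots,1$. Their union contains $\lambda$. The part of the $j$th rectangle outside $\lambda$, rotated by a half turn, is the hook $\eta_j=(w_j,1^{m_j-m_{j-1}})$ for $j\le g$, and the column $\eta_{g+1}=(1^{r-m_g})$ for $j=g+1$. Put $d_j=|\eta_j|$ and $d=\sum d_j$. Our assumption gives $d_j\ge4$ for $j\le g$. For homogeneous symmetric polynomials $f_j$ in $\rho_j$ variables, of total degree $d$, set
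\[
\phi_T(f_1\otimes\dots\otimes f_{g+1})=T^{\sum_jj(d_j-\deg f_j)}\int_{X_{g+1}}s_\lambda(E_{g+1})\prod_jf_j(E_j).
\]
Push forward one step at a time. At each step, only partitions containing both the rectangle and the remaining columns of $\lambda$ contribute. So the integral vanishes unless $\sum_{i\ge j}(\deg f_i-d_i)\ge0$ for every $j$. If all these sums are zero, only the union of those two diagrams contributes at each step, and the integral is $\prod_j\langle f_j,s_{\eta_j}\rangle$. Here the bracket denotes the coefficient in the Schur basis. Hence $\phi_T$ converges to $\phi=\bigotimes_j\langle\,\cdot\,,s_{\eta_j}\rangle$ as $T\to\infty$.

Let $j\le g$. Modulo Schur polynomials of shapes which are not hooks, we have $s_2^2=s_1s_3$, $s_2s_{(1,1)}=s_1s_{(2,1)}$, and $s_{(1,1)}^2=s_1s_{(1,1,1)}$. So in the basis $s_2,s_{(1,1)}$, the form $\langle s_1^{d_j-4}ff',s_{\eta_j}\rangle$ has matrix
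\[
\begin{pmatrix}\binom{d_j-3}{w_j-3}&\binom{d_j-3}{w_j-2}\\[3pt]\binom{d_j-3}{w_j-2}&\binom{d_j-3}{w_j-1}\end{pmatrix}.
\]
Its determinant is negative, by strict log-concavity of binomial coefficients. Since $s_1^2$ has positive square, there is a class $y_j$ of degree two which is orthogonal to $s_1^2$ and has negative square.

Let $h_j$ be $s_1$ in the $j$th factor, put $h=\sum h_j$, and consider the form $\phi(h^{d-4}ff')$ in degree two. On polynomials in the $h_j$, the functional $\phi$ is a positive multiple of the degree map of $\prod_j\PP^{d_j}$. So the form is negative definite on a $g$-dimensional space of such polynomials. The classes $y_1,\dots,y_g$ have negative square, and are orthogonal to this space and to each other. Thus $\phi_T(h^{d-4}ff')$ has at least $2g$ negative eigenvalues for a large integer $T$.

Rescaling the variables, the same is true of the form defined on $H^4(X_{g+1})$ by $s_\lambda(E_{g+1})\,h_T^{d-4}$, where $h_T=\sum_jT^{g+1-j}c_1(E_j)$ is very ample. Let $X$ be a smooth intersection of $d-4$ divisors of class $h_T$. It has dimension $|\lambda|+4$, and $b_1=h^{1,1}(X)=g+1$ by the Lefschetz hyperplane theorem. The restriction of $E_{g+1}$ to $X$ has index at least $2g=b_1-1+g$.
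\end{proof}

\section{Variants}\label{sec:var}

\subsection{A refinement in degree two}

Call $i<r$ a \emph{unit corner} of $\lambda$ if $\{i\}$ is a block and $\lambda_i=\lambda_{i+1}+1$. Each unit corner lowers the bound by one.

\begin{proposition}\label{prop:unit}
Let $E$ be nef and $|\lambda|=n-4$. If $\lambda$ has $g+1$ blocks and $g_0$ unit corners, then $\ind_\lambda(E)\le b_1-1+g-g_0$.
\end{proposition}

\begin{proof}
Negative eigenvalues persist under small perturbations, so we may twist $E$ by a small positive multiple of $h\in\K_A$. Then \cite[Theorem 1.4]{LS}, applied to $A/\ann(h)$, gives $\deg_A(hs_\mu)>0$ for all partitions $\mu$ of $n-1$ with at most $r$ parts. In particular $D\ne0$. By Proposition~\ref{prop:D}, the pairing on $D^2$ is nondegenerate, with $\dim D^1-1\le b_1+g-1$ negative eigenvalues.

For a unit corner $i$, let $\kappa_i\in R_\lambda$ be the Schur polynomial $s_2$ in the variables of the block which starts at $i+1$. We compute with \eqref{eq:block}. Entries $i$ and $i+1$ of $\lambda+\delta+2e_{i+1}$ are equal. So for unit corners $l<i<j$, we have
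\[
\partial_\lambda(\kappa_i)=0,\qquad\partial_\lambda(\kappa_i\kappa_j)=0,\qquad\partial_\lambda(\kappa_ix_l)=0.
\]
Using $s_2^2=s_4+s_{(3,1)}+s_{(2,2)}$ and sorting, we find
\[
\partial_\lambda(\kappa_i^2)=-s_{\lambda+2e_i+2e_{i+1}}-s_{\lambda+e_i+2e_{i+1}+e_{i+2}},
\]
where the last term is absent if $\{i+1\}$ is a block. Each class on the right is zero or is indexed by a partition, so $\deg_D(\kappa_i^2)\le0$. Finally, $\lambda+e_i+2e_{i+1}$ is a partition, so $\deg_D(\kappa_ihx_i)>0$.

The matrix $(\deg_D(\kappa_ihx_l))$ is thus triangular and invertible. So the $\kappa_i$ span a negative semidefinite subspace of $D^2$ of dimension $g_0$, orthogonal to the image of $A^2$. Its sum with a negative definite subspace of $A^2$ is direct and negative semidefinite. Hence $\ind_\lambda(E)+g_0\le b_1+g-1$.
\end{proof}

\subsection{Lefschetz modules}

The results for algebras imply the corresponding results for modules. In particular, the assumption $A^0=\R$ can be dropped.

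\begin{theorem}\label{thm:module}
Let $M$ be a finite-dimensional graded $\R[h,c_1,\dots,c_r]$-module with a nondegenerate invariant symmetric form $\Phi$ of degree $n$. Suppose that $h$ polarizes $M$, and that $h+t\zeta$ polarizes $\widetilde M$ for all $t>0$. Then Theorems~\ref{thm:HR} and~\ref{thm:index} hold for the form $(-1)^k\Phi(a,s_\lambda b)$ on $M^k$, with $b_j=\dim M^j$.
\end{theorem}

\begin{proof}
Fix an even integer $s>n$. Take the cohomology ring of the product of a large projective space and a large Grassmannian, with its rank $r$ quotient bundle and an ample class $h$. Let $A_0$ be its quotient by the annihilator of a power of $h$, chosen so that the top degree is $n+2s$. Then $A_0$ agrees with $\R[h,c_1,\dots,c_r]$ in degrees up to $n$, so it acts on $M$.

Let $A=A_0\oplus M$, with $M^j$ placed in degree $j+s$. For $y,y'\in M$, define $yy'\in A_0$ by $\deg_{A_0}(fyy')=\Phi(fy,y')$ for all $f\in A_0$. These products have degree greater than $n$, so they annihilate $M$. It follows that $A$ is a commutative associative algebra. Both $A$ and its projective bundle ring are orthogonal sums of polarized modules, so the bundle is nef by Lemma~\ref{lem:ray}(2). Theorem~\ref{thm:HR} for $A$ in degree $k+s$ gives the first assertion. For the second, apply Theorem~\ref{thm:index} with $M^{\oplus l}$ in place of $M$, divide by $l$, and let $l\to\infty$.
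\end{proof}

\begin{corollary}
Let $E$ be a nef vector bundle of rank $r$ on a compact K\"ahler manifold $X$, and let $u+v+|\lambda|=\dim X$. Then the Hermitian form
\[
(a,b)\mapsto(\sqrt{-1})^{u-v}(-1)^{\binom{u+v}2}\int_Xa\,\overline b\,s_\lambda(E)
\]
on $H^{u,v}(X)$ has at most $\sum_{j\ge1}\gamma_j\,h^{u-j,v-j}(X)$ negative eigenvalues.
\end{corollary}

\begin{proof}
Put $k=\min(u,v)$. Apply Theorem~\ref{thm:module} to the real module with $M^j=H^{u-k+j,v-k+j}(X)$, using the real part of the suitably normalized Hermitian intersection form. Passing to real scalars doubles both sides of the inequality.
\end{proof}

If $H^{u-2,v-2}(X)=0$, the bound is $h^{u-1,v-1}(X)$, in agreement with the theorem of Lu and Zheng \cite{LuZ}.

\end{document}
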